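\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{generalthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[A short proof of a perturbed Khintchine-type theorem]{A short proof of Glasscock's perturbed Khintchine-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasscock gave conditions under which, for almost every $\theta$, infinitely many $n$ satisfy both $\|n\theta+\varphi_n(\theta)\|\leq\psi_n$ and a side condition $\{\rho_n(\theta)\}\in I$. We give a short, elementary proof of his theorem in its full generality. The proof is a second moment estimate over a single block $N<n\leq 2N$ of denominators, and it comes down to a sum of greatest common divisors. It also shows that three of the original hypotheses can be dropped and a fourth weakened.
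\end{abstract}

\maketitle

\section{Introduction}

We write $\|x\|$ for the distance from a real number $x$ to the nearest integer and $\{x\}$ for its fractional part. Given an open interval $J$, an interval\footnote{All intervals are understood to have positive length, as is implicit in \cite{glasscock}.} $I\subseteq[0,1)$, positive numbers $\psi_n$, and real functions $\varphi_n$ and $\rho_n$ on $J$, consider the system
\begin{equation}\label{eq:system}
\begin{cases}
\|n\theta+\varphi_n(\theta)\|\leq\psi_n,\\
\{\rho_n(\theta)\}\in I.
\end{cases}
\end{equation}
Glasscock \cite[Theorem 1]{glasscock} found conditions ensuring that, for Lebesgue-a.e.\ $\theta\in J$, infinitely many $n\in\N$ satisfy \eqref{eq:system}. The purpose of this note is to give a much shorter proof of his theorem.

The result is easiest to read when $\psi_n$ is a power of $n$, so we begin with that case. The general statement is in Section \ref{sec:proof}.

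\begin{theorem}[Special case]\label{thm:main}
Let $\psi_n=n^{-\sigma}$ with $0<\sigma<1$. Suppose that $\varphi_n$ and $\rho_n$ are $C^1$ on $\overline J$, that the equidistribution condition \textup{(C1)} of Section \ref{sec:proof} holds, and that
\begin{enumerate}
\item[(i)] the functions $\varphi_n$ are uniformly bounded;
\item[(ii)] $\sup_{\overline J}|\varphi_n'|$ is non-increasing for large $n$;
\item[(iii)] $\liminf_{n\to\infty} n^{2\sigma-1}\sup_{\overline J}|\varphi_n'|=0$; and
\item[(iv)] $\lim_{n\to\infty} n^{-1-\sigma}\sup_{\overline J}|\rho_n'|=0$.
\end{enumerate}
Then for a.e.\ $\theta\in J$, infinitely many $n\in\N$ satisfy \eqref{eq:system}.
\end{theorem}

In \cite{glasscock}, condition (iii) is a limit and carries an additional factor $n^{\epsilon}$.

The first line of \eqref{eq:system} is the subject of Khintchine's theorem \cite{khintchine} when $\varphi_n=0$, and of its inhomogeneous version, due to Sz\"usz \cite{szusz}, when $\varphi_n$ is a fixed constant. Michaud and Ram\'irez \cite{MR} allow a constant that changes with $n$, under an extra divergence assumption, and Han and Rahimi \cite[Theorem 4.2]{HR} allow a further error of size $O(\psi_n)$. In Theorem \ref{thm:main}, by contrast, $\varphi_n$ may vary across $J$ by far more than $\psi_n$.

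The only earlier proof we know is the original one. It applies the divergence Borel--Cantelli lemma along the primes, and so must estimate overlaps for pairs of primes of all relative sizes. This is done with a dyadic decomposition and two counting lemmas, which rest on the Erd\H{o}s--Tur\'an inequality and on sums over modular inverses.

Two observations let us avoid all of this. First, Glasscock's main hypothesis implies, by the Cauchy--Schwarz inequality, that there are infinitely many $N$ for which the block $N<n\leq2N$ is enough on its own (Lemma \ref{lem:scale}). Denominators of different sizes then never have to be compared. Second, if we use all the integers in the block and not just the primes, then one denominator can be summed over a complete residue system modulo the other. The overlap estimate then follows from the fact that multiplication by $u$ is $\gcd(u,n)$-to-one modulo $n$ (Lemma \ref{lem:overlap}).

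Several ingredients are borrowed. The device of subtracting two solutions in a short interval to cancel the perturbation comes from the proof of \cite[Lemma 8]{glasscock}. Claim \ref{claim:lower} below and the use of the density theorem also follow that paper, although we quote none of its results.\footnote{References to \cite{glasscock} use the numbering of the arXiv version.} The second moment inequality is that of Chung and Erd\H{o}s \cite{CE}, and covering a fixed proportion of an interval with one block of denominators is familiar from the theory of ubiquity \cite{BDV}. Greatest common divisors are standard in overlap estimates. They appear in \cite{MR}, where, following an argument of Yu, extra divergence is also used to select a favorable set of denominators.

Glasscock used Theorem \ref{thm:main} to show that an equation $y=ax+b$, $a\notin\{0,1\}$, with infinitely many solutions in $\N$ has infinitely many solutions in the Piatetski-Shapiro sequence $(\lfloor n^\alpha\rfloor)_{n\in\N}$ for a.e.\ $\alpha\in(1,2)$. For $0\leq b<a$, Saito \cite{saito} later obtained this for every $\alpha\in(1,2)$, by a method that does not pass through Theorem \ref{thm:main}. We do not revisit this application.

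Section \ref{sec:lemmas} contains the notation and three lemmas. In Section \ref{sec:proof} we state the general theorem and prove it.

\section{Notation and auxiliary lemmas}\label{sec:lemmas}

Lebesgue measure is denoted by $\lambda$. The letter $p$ always stands for a prime, while $d,k,m,n,u$ stand for integers. The notation $X\ll Y$ means that $X\leq CY$ for a constant $C$.

The first lemma is standard; compare \cite[Lemma 1.6]{harman}.

\begin{lemma}\label{lem:density}
Let $J$ be an open interval, $\Theta\subseteq J$ a measurable set, and $\delta>0$. If $\lambda(\Theta\cap B)\geq\delta\lambda(B)$ for every bounded open interval $B$ with $\overline B\subseteq J$, then $\lambda(J\setminus\Theta)=0$.
\end{lemma}

\begin{proof}
The set $J\setminus\Theta$ has density $1$ at none of its points, so it is null by the Lebesgue density theorem.
\end{proof}

The second lemma will supply the blocks of denominators. It uses the convergence of $\sum_p 1/(p\log p)$, which follows from Chebyshev's estimate that the $j$-th prime is $\gg j\log j$ \cite[Theorem 9]{HW}.

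\begin{lemma}\label{lem:scale}
Let $\psi_n>0$ and $D_n\geq0$ for $n\in\N$, and put $M_n=\max(\psi_n,D_n)$. If
\[
\lim_{N\to\infty}\frac{\sum_{p\leq N}M_p(\log p)^2}{\big(\sum_{p\leq N}\psi_p\big)^2}=0,
\qquad\text{then}\qquad
\liminf_{n\to\infty}\frac{\psi_n\log n+D_n}{n\psi_n^2}=0.
\]
\end{lemma}

\begin{proof}
If the conclusion fails, then $\psi_n^2\ll M_n(\log n)/n$ for all $n\geq2$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{p\leq N}\psi_p\Big)^2
\ll\Big(\sum_{p\leq N}M_p(\log p)^2\Big)\Big(\sum_{p\leq N}\frac1{p\log p}\Big)
\ll\sum_{p\leq N}M_p(\log p)^2,
\]
with constants independent of $N$. This contradicts the hypothesis.
\end{proof}

The third lemma is the overlap estimate for one block.

\begin{lemma}\label{lem:overlap}
Let $B$ be a bounded interval, $N\geq2$ an integer, and $0<\psi\leq1$, and assume that $N\psi\geq\max(\log N,1/\lambda(B))$. For $N<n\leq2N$, let $\varphi_n\colon B\to\R$ be differentiable with $|\varphi_n'|\leq N\psi^2$, and put
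\[
E_n=\{\theta\in B:\|n\theta+\varphi_n(\theta)\|\leq\psi\}.
\]
Then, for an absolute constant $C$,
\[
\sum_{N<k,n\leq2N}\lambda(E_k\cap E_n)\leq C\lambda(B)(N\psi)^2.
\]
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Divide $B$ into at most $2N\psi\lambda(B)$ intervals of length at most $1/(N\psi)$. By the symmetry in $k$ and $n$, it is enough to show that each such interval $W$ satisfies
\begin{equation}\label{eq:window}
\sum_{N<k\leq n\leq2N}\lambda(E_k\cap E_n\cap W)\ll N\psi.
\end{equation}

Fix $k\leq n$, and suppose that $\theta_0$ and $\theta_0+t$ both lie in $E_k\cap E_n\cap W$. By the mean value theorem, $\varphi_k$ and $\varphi_n$ vary by at most $\psi$ on $W$. Subtracting the inequalities at the two points therefore gives
\[
\|kt\|\leq3\psi\qquad\text{and}\qquad\|nt\|\leq3\psi.
\]
Let $u$ be an integer nearest to $nt$. Since $|t|\leq1/(N\psi)$ and $k\leq n\leq 2N$,
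\[
|u|\leq\frac3\psi,\qquad
\Big|t-\frac un\Big|\leq\frac{3\psi}n,\qquad
\Big\|\frac{ku}n\Big\|\leq\|kt\|+k\Big|t-\frac un\Big|\leq6\psi.
\]
Keeping $\theta_0$ fixed and letting $t$ vary, we obtain
\begin{equation}\label{eq:cover}
\lambda(E_k\cap E_n\cap W)\leq\frac{6\psi}N\,\#\big\{u:|u|\leq3/\psi,\ \|ku/n\|\leq6\psi\big\}.
\end{equation}
This bound is trivially true when the intersection is empty.

Now fix $n$ and $u$, and let $d=\gcd(u,n)$. As $k$ runs from $1$ to $n$, the number $ku/n$ runs modulo $1$ through the multiples of $d/n$, taking each value $d$ times. At most $1+12\psi n/d$ of these values lie within $6\psi$ of $0$. Hence $\|ku/n\|\leq6\psi$ for at most $d+12\psi n$ values of $k$. By \eqref{eq:cover}, the sum in \eqref{eq:window} is at most
\begin{equation}\label{eq:gcd}
\frac{6\psi}N\sum_{n=1}^{2N}\ \sum_{|u|\leq3/\psi}\big(\gcd(u,n)+12\psi n\big).
\end{equation}
The terms $12\psi n$ contribute $\ll N^2$ to the double sum, and so do the terms $\gcd(0,n)=n$. Grouping the remaining terms by $d=\gcd(u,n)$, we find that they contribute at most
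\[
\sum_{d=1}^{2N}d\cdot\frac{2N}d\cdot\frac6{\psi d}\ll\frac{N\log N}\psi\leq N^2.
\]
Thus \eqref{eq:gcd} is $\ll N\psi$, which proves \eqref{eq:window}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The general statement uses the following notion from \cite{glasscock}.

\begin{definition}
Let $(x_{n,m})_{m\in S_n}$, $n\in\N$, be finite families of real numbers. They \emph{equidistribute modulo $1$} if, for each interval $A\subseteq[0,1)$, the proportion of $m\in S_n$ with $\{x_{n,m}\}\in A$ tends to $\lambda(A)$ as $n\to\infty$.
\end{definition}

We keep Glasscock's labels for the hypotheses, so that the two statements are easy to compare.

\begin{generalthm}
Let $J\subseteq\R$ be an open interval and $I\subseteq[0,1)$ an interval. For $n\in\N$, let $0<\psi_n\leq1$, let $\varphi_n,\rho_n\colon\overline J\to\R$ be $C^1$, and put
\[
D_n=\sup_{\overline J}|\varphi_n'|,\qquad e_{n,m}=\frac{m-\varphi_n(m/n)}n\quad(m/n\in J).
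\]
Assume that
\begin{enumerate}
\item[(A2)] $\psi_n/n$ is non-increasing;
\item[(A3)] for some $c>1$, $\psi_n<c\psi_{2n}$ for every $n$;
\item[(B1)] for some $K$, $|\varphi_n|\leq K$ on $\overline J$ for every $n$;
\item[(B2)] $D_n$ is non-increasing for large $n$;
\end{enumerate}
that at least one of the conditions
\begin{enumerate}
\item[(B3)] $\displaystyle\lim_{N\to\infty}\frac{\sum_{p\leq N}\max(\psi_p,D_p)(\log p)^2}{\big(\sum_{p\leq N}\psi_p\big)^2}=0$,
\item[(B3$'$)] $\displaystyle\liminf_{n\to\infty}\frac{\psi_n\log n+D_n}{n\psi_n^2}=0$
\end{enumerate}
holds; and that, for each bounded open interval $J'$ with $\overline{J'}\subseteq J$,
\begin{enumerate}
\item[(C1)] the families $\big(\rho_n(e_{n,m})\big)_{m\in nJ'\cap\Z}$ equidistribute modulo $1$;
\item[(C2)] $(\psi_n/n)\sup_{\overline{J'}}|\rho_n'|\to0$ as $n\to\infty$.
\end{enumerate}
Then for a.e.\ $\theta\in J$, infinitely many $n\in\N$ satisfy \eqref{eq:system}.
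\end{generalthm}

The theorem in \cite{glasscock} assumes all of the above, with (B3). It also assumes that $\psi_n<1/10$ and that
\begin{enumerate}
\item[(A1)] $\sum_{\ell\geq1}\ell^2\psi_{2^\ell n}\ll\psi_n$;
\item[(A4)] $\sum_p\psi_p=\infty$;
\item[(B4)] $D_n/(n\psi_n)\to0$.
\end{enumerate}
So it is contained in the statement above. For $\psi_n=n^{-\sigma}$, condition (A2) is clear, (A3) holds with $c=2$, and (B3$'$) is condition (iii). This gives the special case in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose the blocks. By Lemma \ref{lem:scale}, (B3$'$) holds in either case. There is therefore an infinite set of $N$ for which
\[
\psi_N\log N+D_N\leq N\psi^2,\qquad\text{where }\psi=\psi(N):=\frac{\psi_N}{2c}<\frac12.
\]
From now on $N$ is a large member of this set, and $N<n\leq2N$. Conditions (A2) and (A3) give $\psi_n\geq\psi_{2N}/2\geq\psi$. Condition (B2) gives $D_n\leq D_N$ and shows that $D_n$ stays bounded as $N\to\infty$. Consequently
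\begin{equation}\label{eq:block}
\psi\leq\psi_n,\qquad N\psi\geq\log N,\qquad D_n\leq N\psi^2,\qquad D_n=o(n\psi),
\end{equation}
the last relation holding uniformly in $n$ as $N\to\infty$.

Fix a bounded open interval $B$ with $\overline B\subseteq J$. Define $E_n$ as in Lemma \ref{lem:overlap}, and let
\[
G_n=\{\theta\in E_n:\{\rho_n(\theta)\}\in I\}.
\]
Since $\psi\leq\psi_n$, every $\theta\in G_n$ satisfies \eqref{eq:system}.

\begin{claim}\label{claim:lower}
If $N$ is large enough, then $\lambda(G_n)\geq\psi\lambda(B)\lambda(I)/10$ for $N<n\leq2N$.
\end{claim}

\begin{proof}
Let $B_0$ and $I_0$ be the open middle thirds of $B$ and $I$. By (C1), the number of integers $m\in nB_0$ with $\{\rho_n(e_{n,m})\}\in I_0$ is asymptotic to $n\lambda(B)\lambda(I)/9$. Take such an $m$, and let $|\theta-e_{n,m}|\leq\psi/(2n)$. By (B1), both $\theta$ and $e_{n,m}$ are within $(K+1)/n$ of $m/n$, so they lie in $B$ when $N$ is large. For large $N$, the mean value theorem, \eqref{eq:block} and (C2) give
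\begin{align*}
|n\theta+\varphi_n(\theta)-m|
&\leq n|\theta-e_{n,m}|+|\varphi_n(\theta)-\varphi_n(m/n)|
\leq\frac\psi2+\frac{(K+1)D_n}n\leq\psi,\\
|\rho_n(\theta)-\rho_n(e_{n,m})|
&\leq\frac{\psi_n}n\sup_{\overline B}|\rho_n'|<\frac{\lambda(I)}3.
\end{align*}
Hence $\theta\in G_n$. Each such $m$ thus yields an interval of length $\psi/n$ inside $G_n$. These intervals are disjoint: since $\psi<1/2$, the first inequality identifies $m$ as the integer nearest to $n\theta+\varphi_n(\theta)$. Adding their lengths proves the claim.
\end{proof}

By \eqref{eq:block}, Lemma \ref{lem:overlap} applies once $N$ is large. We apply the Cauchy--Schwarz inequality to $\sum_{N<n\leq2N}\mathbf 1_{G_n}$, and then use Claim \ref{claim:lower}, the inclusion $G_n\subseteq E_n$, and the lemma. This gives
\[
\lambda\Big(\bigcup_{N<n\leq2N}G_n\Big)
\geq\frac{\big(\sum_n\lambda(G_n)\big)^2}{\sum_{k,n}\lambda(G_k\cap G_n)}
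\geq\frac{\big(N\psi\lambda(B)\lambda(I)/10\big)^2}{C\lambda(B)(N\psi)^2}
=\delta\lambda(B),
\]
where $\delta=\lambda(I)^2/(100C)$ does not depend on $B$ or $N$.

Let $\Theta_M$ be the set of $\theta\in J$ for which \eqref{eq:system} has a solution $n>M$. Since $N$ may be taken arbitrarily large, $\lambda(\Theta_M\cap B)\geq\delta\lambda(B)$ for every $M$. The Borel sets $\Theta_M$ decrease to the set $\Theta$ of those $\theta$ with infinitely many solutions, so $\lambda(\Theta\cap B)\geq\delta\lambda(B)$. By Lemma \ref{lem:density}, $\Theta$ has full measure in $J$.
\end{proof}

We close with two remarks on the proof. When $I=[0,1)$, one may use every integer $m\in nB_0$ in Claim \ref{claim:lower}, and (C1) and (C2) are not needed. Also, (B2) and (B3$'$) serve only to give \eqref{eq:block}. If $\psi_n=n^{-\sigma}$ with $0<\sigma<1$ and $D_n=o(n^{1-2\sigma})$, then \eqref{eq:block} holds for all large $N$ with no monotonicity assumption on $D_n$. This covers the example $\varphi_n(\theta)=n^{-\beta}\sin(n^\kappa\theta)$, with $0<\beta<\kappa$ and $\kappa+2\sigma-\beta<1$, from the introduction of \cite{glasscock}, in which $D_n$ grows like $n^{\kappa-\beta}$.

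\end{document}
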